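\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,total={6in,10in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\fv}{fvs}
\DeclareMathOperator{\val}{val}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}

\title{Sharp third-order bounds for feedback vertex sets\\ of planar digraphs with large digirth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau_g$ be the supremum of $\fv(G)/|V(G)|$ over planar digraphs $G$ of digirth $g$, where $\fv(G)$ is the minimum size of a feedback vertex set. Dreyer, Pinlou and Valicov proved that $\frac{g+2}{g^2}\le\tau_g\le\frac{g+2}{g^2-4}=\frac1{g-2}$ for $g\ge8$. We show that $\tau_g$ lies asymptotically halfway between these bounds.

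Our main result is that $\tau_g\le\frac{g+2}{g^2-2}$ for $g\ge4100$, and that $\tau_g<\frac1{g-2}$ for every $g\ge3$. A construction matches the first bound up to $O(g^{-4})$. Hence $\tau_g=\frac1g+\frac2{g^2}+\frac2{g^3}+O(g^{-4})$.
\end{abstract}

\section{Introduction}

A \emph{feedback vertex set} of a digraph $G$ is a set of vertices meeting every directed cycle, and $\fv(G)$ is the smallest size of such a set. The \emph{digirth} of $G$ is the minimum length of a directed cycle. Our input digraphs have no loops or parallel arcs. For $g\ge3$ we study
\[
\tau_g=\sup\Big\{\frac{\fv(G)}{|V(G)|}\;\Big|\;G\text{ is a planar digraph of digirth }g\Big\}.
\]

\subsection{Upper bounds}

Golowich and Rolnick~\cite{GR} and Esperet, Lemoine and Maffray~\cite{ELM} bounded $\tau_g$ by means of the Lucchesi--Younger theorem. The latter authors obtained $\tau_g\le 2/g$ for $g\ge6$. The factor $2$ was recently removed.

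\begin{theorem}[Dreyer, Pinlou and Valicov, 2026~\cite{DPV}]
A planar digraph of digirth $g\ge 3$ on $n\ge3$ vertices has a feedback vertex set of size at most $\frac{n-2}{g-2}$.
\end{theorem}

Dreyer~\cite{D} then proved $\tau_3\le\frac59$ and $\tau_4\le\frac6{13}$.

\subsubsection*{Our contributions}

We lower the coefficient $\frac1{g-2}$ for every $g$, by an amount that is asymptotically best possible.

\begin{theorem}\label{thm:upper}
Let $G$ be a planar digraph on $n$ vertices with digirth at least $g\ge3$. Then
\[
\fv(G)\le\frac{n}{g-2+\frac{2}{g+13000}}.
\]
If $g\ge4100$, then
\[
\fv(G)\le\frac{n}{g-2+\frac2{g+2}}=\frac{g+2}{g^2-2}\,n.
\]
\end{theorem}

\subsection{Lower bounds}

Knauer, Valicov and Wenger~\cite{KVW} showed that $\tau_g\ge\frac1{g-1}$. The coatings of~\cite{DPV} give $\tau_g\ge\frac{g+2}{g^2}$ for $g=6$ and $g\ge8$. Both the energy conjecture of~\cite{DPV} and Conjecture~25 of~\cite{D} would imply $\tau_g\le\frac{g+2}{g^2}$.

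\subsubsection*{Our contributions}

The following bound exceeds $\frac{g+2}{g^2}$ for $g\ge7$, and shows that the numerator $2$ in Theorem~\ref{thm:upper} cannot be increased.

\begin{theorem}\label{thm:lower}
For every $g\ge6$ we have $\displaystyle \frac1{\tau_g}\le g-2+\frac1{\lfloor (g-1)/2\rfloor}$.
\end{theorem}

\begin{corollary}
As $g\to\infty$,
\[
\tau_g=\frac1{g-2}-\frac2{g^3}+O(g^{-4})=\frac1g+\frac2{g^2}+\frac2{g^3}+O(g^{-4}).
\]
\end{corollary}

Table~\ref{tab} compares the bounds. We do not determine $\tau_g$ exactly.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|}
\hline
&Lower bound&Upper bound&Resulting gap for $\tau_g$\\\hline
\cite{DPV}&$0$&$\frac4{g+2}$&$\Theta(g^{-3})$\\\hline
This paper&$\frac2{g+2}$&$\frac2{g-1}$ ($g$ odd), $\frac2{g-2}$ ($g$ even)&$\Theta(g^{-4})$\\\hline
\end{tabular}
\caption{Bounds on $1/\tau_g-(g-2)$ for $g\ge4100$.}\label{tab}
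\end{table}

\subsection*{Definitions and notations}

Plane digraphs are drawn on the sphere. The faces to the left and right of an arc $e$ are $\ell(e)$ and $r(e)$. A face $F$ is \emph{directed} if its boundary $\partial F$ is a directed closed walk. It is then \emph{black} if it lies to the left of its arcs, and \emph{white} otherwise. In a weighted family of cycles, the \emph{load} of an arc is the total weight of the cycles using it.

\begin{theorem}[Lucchesi and Younger, 1978~\cite{LY}; see {\cite[Theorem~2.1]{GT}}]\label{thm:LY}
In a plane digraph with nonnegative integer arc capacities, the maximum size of a multiset of directed cycles respecting the capacities equals the minimum capacity of an arc set meeting all directed cycles.
\end{theorem}

A multiset of directed cycles is \emph{cross-free} if, for any two members, the sets of faces on their left are nested, are disjoint, or cover all faces. Any multiset can be \emph{uncrossed} into a cross-free one that is at least as large and has the same loads~\cite{Lov,LY}.

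A cross-free multiset has a \emph{tree representation}~\cite{EG}. This is a directed tree with one arc for each member, and a map from faces to nodes, such that the faces to the left of a member are those mapped to the tail side of its arc. The members containing an arc $e$ form a directed path from the node of $\ell(e)$ to that of $r(e)$. We give the nodes integer \emph{heights} that drop by one along each arc. The \emph{level} of a member is the height of its tail.

\section{Upper bounds: chords in stable digraphs}

\subsection{Outline of the section}

We bound $\fv$ by a cycle packing number, and delete vertices as long as this decreases the packing number quickly. What remains is called stable. We show that a stable digraph has about two extra arcs, called chords, for every packed cycle, unless the packing wastes much length. Euler's formula then gives Theorem~\ref{thm:upper}. This reduction is carried out in Section~\ref{sec:gates}.

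To find the chords, we combine packings that avoid successive vertices of a face. This develops the essential vertex argument of~\cite{DPV}. The difficulty is to charge all failures of the argument to the wasted length. Sections~\ref{sec:atoms} and~\ref{sec:turns} set up the charging, and Sections~\ref{sec:faces} and~\ref{sec:pairs} apply it.

\subsection{Gates and stability: proof of Theorem~\ref{thm:upper}}\label{sec:gates}

Let $G$ be a strongly connected plane digraph of digirth at least $g$, with $n\ge2$ vertices and $m$ arcs. A \emph{bundle} at a vertex $v$ is a maximal set of consecutive arcs that all enter $v$ or all leave $v$. For each bundle, move the ends of its arcs from $v$ to a new node, and join that node to $v$ by an arc directed like the bundle. This arc is a \emph{gate at $v$}. The resulting digraph $\widehat G$ has the same faces and directed cycles as $G$. With two bundles at each vertex, this is the usual vertex splitting (see for instance~\cite{MSW}). The word \emph{vertex} will always refer to $G$.

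A \emph{packing} is a nonnegatively weighted family of directed cycles with load at most $1$ on each gate. A \emph{cover} is a set of gates meeting all directed cycles. By Theorem~\ref{thm:LY}, the maximum weight $k=k(G)$ of a packing equals the minimum size of a cover. In particular $\fv(G)\le k$.

Let $2\Phi$ be the number of gates, so that $\Phi\le m$, and put $\sigma=\Phi-gk$. Every cycle has at least $2g$ gates. The loads $x$ of any maximum packing therefore satisfy
\begin{equation}\label{eq:slack}
0\le\sum_{e\text{ gate}}(1-x(e))\le2\sigma.
\end{equation}

A corner of $G$ is a \emph{switch} if its two arcs both enter or both leave its vertex. Let $2s(F)$ be the number of switches of a face $F$. Then $\sum_Fs(F)=m-\Phi$. If $f_0$ of the $f=m-n+2$ faces are directed, it follows that $f-f_0\le m-\Phi$, that is, $f_0\ge\Phi-n+2$. As in~\cite{DPV}, we combine this with $2m\ge gf_0+3(f-f_0)$ and get
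\begin{equation}\label{eq:euler}
m\le gn-(g-3)\Phi,\qquad\text{and hence}\qquad(g-2)\Phi\le gn.
\end{equation}

For an arbitrary plane digraph, define $k$ by summing over the nontrivial strong components, each with its own bundles.

\begin{definition}
A strongly connected plane digraph $G$ is \emph{stable} if $k(G-S)\ge k(G)-\frac32|S|$ for all $S\subseteq V(G)$.
\end{definition}

\begin{proposition}\label{prop:stable}
If $G$ is stable, then $m\ge(3g-2)k-2n-1360\sigma$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Proposition~\ref{prop:stable}]
We may assume that $G$ is strongly connected and nontrivial. Choose $S$ minimizing $k(G-S)+\frac32|S|$, and put $s=|S|$, $k'=k(G-S)$ and $z=k'+s$. Then $\fv(G)\le z$ and $k\ge k'+\frac32s$. The nontrivial strong components of $G-S$ are stable. Let $m'$ and $\sigma'$ be the sums of their parameters $m$ and $\sigma$, and let $b=1360$. Proposition~\ref{prop:stable} and~\eqref{eq:euler} give
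\begin{align}
m'&\ge(3g-2)k'-2n-b\sigma',\label{eq:a}\\
m'&\le gn-g(g-3)k'-(g-3)\sigma',\label{eq:b}\\
m'\le m&\le gn-g(g-3)(k'+\tfrac32s).\label{eq:c}
\end{align}
For $g\ge4100$, average~\eqref{eq:b} and~\eqref{eq:c} with weights $\frac b{g-3}$ and $1-\frac b{g-3}$. Comparing with~\eqref{eq:a}, we obtain
\[
(g+2)n\ge(g^2-2)k'+\tfrac32g(g-3-b)s\ge(g^2-2)z.
\]

For arbitrary $g$, put $R=n-(g-2)z$. Since $n\ge(g-2)k$, we have $(g-2)s\le2R$. By~\eqref{eq:euler}, $\sigma'\le\frac g{g-2}(n-(g-2)k')\le9R$. Also $g^2-2-\frac32g(g-3)\le8$. Thus~\eqref{eq:a} and~\eqref{eq:c} give
\[
(g^2-2)z\le(g+2)n+b\sigma'+8s\le(g^2-4)z+(g+18+9b)R.
\]
Hence $R\ge2z/(g+13000)$.
\end{proof}

From now on $G$ is stable. Stability is used only through the next lemma.

\begin{lemma}\label{lem:half}
For every $S\subseteq V(G)$, some packing of weight at least $k-|S|/2$ has load at most $\frac12$ on every gate at a vertex of $S$.
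\end{lemma}

\begin{proof}
Let $M$ be any cover, with $M_v$ gates at $v$. Put $S'=\{v:M_v\ge2\}$ and $h=\sum_{v\in S'}(M_v-1)\ge|S'|$. Deletion never separates two surviving arcs of a bundle, so packings of $G-S'$ are packings of $G$. Thus
\[
k-\tfrac32|S'|\le k(G-S')\le|M|-h-|S'|,
\]
and $|M|\ge k+h/2$. At most $|S|+h$ gates of $M$ are at $S$. After the capacities of the gates at $S$ are halved, $M$ still has capacity at least $k-|S|/2$. Apply Theorem~\ref{thm:LY}, scaled by $2$.
\end{proof}

A \emph{chord} is an arc of $G$ that is alone in neither of its two bundles. Fix a minimum cover, and let each directed face choose a gate of this cover on its boundary. At least $f_0-k$ gates are chosen twice. Each of them gives a \emph{pair} $(F,W)$ of a black and a white face, and these pairs are disjoint. A pair is \emph{poor} if $\partial F$ and $\partial W$ have at most one chord in total.

\begin{lemma}\label{lem:poor}
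If $G$ is not a directed cycle, there are at most $680\sigma$ poor pairs.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:stable} assuming Lemma~\ref{lem:poor}]
If a chord lies on a directed face, the face $F$ on its other side has switches at both ends of the chord. A face has at most $2s(F)$ such arcs. If $s(F)=1$, it has at most one, as there are no parallel arcs. There are at most $680\sigma+1$ poor pairs, even if $G$ is a cycle. So
\[
2(f_0-k-680\sigma-1)\le\sum_{s(F)\ge1}(3s(F)-2)=m-3\Phi+2n-4+2f_0.
\]
The proposition follows from $\Phi\ge gk$.
\end{proof}

\subsection{Potentials, atoms and links}\label{sec:atoms}

For a real function $\pi$ on the faces, put $x_\pi(e)=\pi(\ell(e))-\pi(r(e))$. Call $\pi$ a \emph{potential} if $x_\pi\ge0$ on $\widehat G$. Every nonnegative circulation arises in this way. Let $\nu(\pi)$ be the maximum weight of a family of directed cycles with loads exactly $x_\pi$. This function is positively homogeneous, superadditive and continuous. For integral $\pi$, Theorem~\ref{thm:LY} shows that the maximum is attained by a multiset. After uncrossing it, we can take the heights of the faces to be $\pi$. The cycles of level $j$ then have the loads of the potential $\one_{\{\pi\ge j\}}$. Consequently
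\[
\nu(\pi)=\int\nu(\one_{\{\pi>\theta\}})\,d\theta,
\]
first for integral $\pi$ and then for all $\pi$.

We also need to record the weights of certain facial cycles. Let $\cP$ be the set of faces in poor pairs. Let $\Omega$ consist of all faces and of one extra element $F^\circ$ for each $F\in\cP$. For $\varphi:\Omega\to\mathbb R$, put
\[
t_F=\begin{cases}\varphi(F)-\varphi(F^\circ)&\text{if $F\in\cP$ is black,}\\ \varphi(F^\circ)-\varphi(F)&\text{if $F\in\cP$ is white.}\end{cases}
\]
Define $\varphi^\circ$ on faces by $\varphi^\circ(F)=\varphi(F^\circ)$ for $F\in\cP$, and $\varphi^\circ(F)=\varphi(F)$ otherwise. Call $\varphi$ \emph{feasible} if $\varphi^\circ$ is a potential, all $t_F\ge0$, and $x_\varphi\le1$ on gates. Each of these constraints has the form $\varphi(u)-\varphi(v)\le0$ or $\varphi(u)-\varphi(v)\le1$. Put
\[
\val(\varphi)=\nu(\varphi^\circ)+\sum_{F\in\cP}t_F.
\]
Adding each $\partial F$ with weight $t_F$ to an optimal family for $\varphi^\circ$ gives a packing with loads $x_\varphi$. Thus the maximum of $\val$ is $k$. At an optimum, $t_F>0$ forces $\partial F$ to be a single cycle, since otherwise this packing would have weight greater than $k$. The set $\cO$ of optima is a polytope modulo constants.

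The function $\val$ is concave and obeys the same integral formula as $\nu$. Applying that formula to $\one_X+\one_Y$ shows that the integer function $X\mapsto\val(\one_X)$ is supermodular.

For $\varphi\in\cO$, $X\subseteq\Omega$ and small $\varepsilon>0$, define
\[
\rho_\varphi(X)=\big(k-\val(\varphi+\varepsilon\one_X)\big)/\varepsilon,
\]
with $\rho_\varphi(X)=\infty$ if $\varphi+\varepsilon\one_X$ is infeasible. When finite, this number is the sum, over the values $\theta$ of $\varphi$, of
\[
\val(\one_{\{\varphi>\theta\}})-\val(\one_{\{\varphi>\theta\}}+\one_{X\cap\{\varphi=\theta\}}).
\]
Hence $\rho_\varphi$ is submodular with values in $\{0,1,\dots,\infty\}$. Group the elements of $\Omega$ into \emph{classes} according to $\varphi$ modulo $1$. Tight constraints stay within classes, so $\rho_\varphi(X)$ is the sum of $\rho_\varphi(X\cap Y)$ over the classes $Y$. As $\rho_\varphi(\Omega)=0$, it vanishes on each class. Taking the directional derivative at $\varphi$ and using concavity, we get for every feasible $\varphi'$
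\begin{equation}\label{eq:loss}
k-\val(\varphi')\ge\int\rho_\varphi(\{\varphi'-\varphi>\theta\})\,d\theta.
\end{equation}

Fix a generic point $\varphi^*$ in the relative interior of $\cO$. Its classes are called \emph{atoms}, and we write $\rho=\rho_{\varphi^*}$. Differences within an atom are constant on $\cO$, whereas atoms can be shifted independently near $\varphi^*$. In particular, $\rho(X)\ge1$ if $X$ \emph{splits} an atom, that is, contains a nonempty proper part of it.

A gate is \emph{loose} if its two faces lie in different atoms. Otherwise its load is constant on $\cO$, and the gate is \emph{essential} if this load is $1$ and \emph{dead} if it is $0$. By~\eqref{eq:slack}, at most $2\sigma$ gates are dead. The covering polyhedron is integral by Theorem~\ref{thm:LY}. Strict complementarity therefore shows that a gate is essential if and only if it belongs to some minimum cover.

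We next define a digraph on the atoms. A \emph{link} $\gamma:B\to A$ is an inequality $\varphi(u)-\varphi(v)\le j$, valid on $\cO$, with $u\in B$, $v\in A\ne B$ and $j\in\mathbb Z$, of one of three kinds:
\begin{itemize}
\item the capacity constraint of a loose gate $e$, so that $u=\ell(e)$ and $v=r(e)$;
\item a constraint $t_F\ge0$, where $F$ and $F^\circ$ lie in different atoms;
\item an inequality defining a facet of $\cO$.
\end{itemize}
Facets do have this form, because an optimum whose classes are the atoms is relatively interior. At a generic point $\varphi_\gamma$ of the facet, the classes are $A\cup B$ and the other atoms. An inequality of several kinds gives separate links. The \emph{cost} $c(\gamma)>0$ is the slack of $\gamma$ at $\varphi^*$. Along a directed cycle of links the total slack is independent of $\varphi\in\cO$, and is a positive integer.

For a facet link put $\rho_\gamma=\rho_{\varphi_\gamma}$. For the other links put $\rho_\gamma(X)=\rho(X)+1$ if $u\in X$ and $v\notin X$, and $\rho_\gamma(X)=\rho(X)$ otherwise. In all cases $\rho_\gamma$ is submodular, is additive over $A\cup B$ and the other atoms, and satisfies
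\[
\rho_\gamma\ge\rho,\qquad\rho_\gamma(B)\ge1.
\]
For facets, the first inequality is~\eqref{eq:loss} with $\varphi=\varphi^*$ and $\varphi'=\varphi_\gamma+\varepsilon\one_X$.

A nonempty set $U\subsetneq A$ \emph{holds} a link $\gamma:B\to A$ if $\rho_\gamma(U\cup B)=1$. This implies $\rho(U)=1$. For the first two kinds of links, it means that $\rho(U)=1$ and $v\in U$. Submodularity gives the following.

\begin{observation}\label{obs:union}
Let $U,U'$ be subsets of an atom $A$ with $U\cup U'\ne A$.
\begin{enumerate}
\item[(i)] If $U\cap U'\neq\emptyset$ and $\rho(U)=\rho(U')=1$, then $\rho(U\cup U')=\rho(U\cap U')=1$. The same is true for each $\rho_\gamma$.
\item[(ii)] If $U$ and $U'$ hold $\gamma$, then so does $U\cup U'$, and so does $U\cap U'$ if it is nonempty.
\end{enumerate}
\end{observation}

\subsection{Blocked turns}\label{sec:turns}

A vertex $w$ \emph{controls} the gates at $w$, and also the gate of each one-arc bundle whose arc is incident with $w$. Two consecutive gates on a directed face are controlled by a common vertex unless a chord joins them. In Lemma~\ref{lem:half}, every gate controlled by a vertex of $S$ has load at most $\frac12$.

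\begin{definition}
Suppose that $w$ controls an essential gate with faces in the atom $A$. A \emph{top} of $w$ in $A$ is a set $U\subset A$ with $\rho(U)=1$ such that $r(e)\in U$ and $\ell(e)\notin U$ for every such gate $e$.

The vertex $w$ \emph{blocks} a link $\gamma$ entering $A$ if $\gamma$ is a gate controlled by $w$, or if no top of $w$ holds $\gamma$. It \emph{blocks} a link $\delta$ leaving $A$ if $\delta$ is a gate controlled by $w$, or if no top $U$ of $w$ has $\rho_\delta(U)=1$. The \emph{turn} $(\gamma,\delta)$ is \emph{blocked} if one such vertex blocks both links.
\end{definition}

Reflecting the sphere and negating $\varphi$ exchanges black and white, reverses links, and replaces tops by their complements in $A$. It preserves blocked turns. We refer to this as \emph{symmetry}.

\begin{lemma}\label{lem:turns}
Tops always exist. Moreover, let $\cE$ be a multiset of links forming a circulation of total cost $\Lambda$. Consider a family of blocked turns in which each member of $\cE$ occurs at most once as an entering link and at most once as a leaving link, and no other link occurs. This family has size at most $8\Lambda$.
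\end{lemma}

\begin{proof}
Mark $j$ atoms. For each marked atom $A$, take a vertex $w_A$ controlling an essential gate with faces in $A$. Lemma~\ref{lem:half} gives a feasible $\varphi'=\varphi^*+\psi$ of value at least $k-j/2$, with load at most $\frac12$ on all gates controlled by these vertices. If such a gate $e$ is essential, then $\psi(r(e))-\psi(\ell(e))\ge\frac12$. Each marked atom thus contributes at least $\frac12$ to~\eqref{eq:loss} at $\varphi^*$, and equality holds throughout. It follows that $\psi$ is constant on each unmarked atom. On a marked atom $A$, its extreme values are some $a$ and $a+\frac12$, and $A\cap\{\psi>\theta\}$ is a top of $w_A$ for $a<\theta<a+\frac12$. In particular, tops exist.

For any link $\gamma:B\to A$, we claim that $\rho_\gamma=\rho$ on the upper level sets of $\psi-c(\gamma)\one_B$ in $A\cup B$. For the first two kinds of links this is the feasibility of $\varphi'$. For a facet, apply~\eqref{eq:loss} at $\varphi_\gamma$. Since $\varphi_\gamma-\varphi^*$ is constant on atoms, the integral with $\rho$ in place of $\rho_\gamma$ is already $j/2$. The claim follows from $\rho_\gamma\ge\rho$.

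If $A$ and $B$ are unmarked, the claim gives $\psi(B)-\psi(A)\le c(\gamma)$, since $\rho_\gamma(B)\ne\rho(B)$. Now let $A$ be marked and $B,B'$ unmarked, and suppose that $w_A$ blocks $\gamma:B\to A$ and $\delta:A\to B'$. Then
\[
\psi(B)\le a+c(\gamma)\qquad\text{and}\qquad\psi(B')\ge a+\tfrac12-c(\delta).
\]
For a controlled gate, the inequality follows from its load being at most $\frac12$. Otherwise a violation would give, by the claim, a top holding $\gamma$ or a top $U$ with $\rho_\delta(U)=1$. Hence $\psi(B)-\psi(B')\le c(\gamma)+c(\delta)-\frac12$.

Let $\Gamma$ be a simple directed cycle of links with $q$ blocked turns. Mark at least $q/3$ of their atoms, no two consecutive on $\Gamma$. Summing the above inequalities around $\Gamma$ gives $q\le6c(\Gamma)$.

Finally, extend the given turns to a decomposition of $\cE$ into closed walks. While some walk repeats an atom, split it there into two walks. This changes two turns. We end with at most $\Lambda$ simple cycles, as each costs at least $1$. So at most $2\Lambda$ turns were changed, and at most $6\Lambda$ blocked turns remain.
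\end{proof}

\subsection{Faces with at most one chord}\label{sec:faces}

Choose $\varphi^0\in\cO$ maximizing
\[
\sum_{e\text{ loose}}(1-x_\varphi(e))+\sum_{F\in\cP}\min(t_F,\tfrac1{32}).
\]
With one representative of each atom as a variable, this is the dual of a minimum-cost circulation problem on the links. The flow is exactly $1$ on a loose gate, lies in $[0,1]$ on a link $t_F\ge0$, and is nonnegative on a facet. Its objective has coefficients in $\frac1{32}\mathbb Z$. By total unimodularity and complementary slackness, we may take $32\varphi^0$ integral, and there is an integral circulation $\cE$ consisting of
\begin{itemize}
\item every loose gate, once;
\item the link $t_F\ge0$, once for each $F$ in some set $\cP_1\subseteq\cP$;
\item copies of facets containing $\varphi^0$.
\end{itemize}
Let $\cP_0$ be the set of $F\in\cP$ with $t_F=0$ throughout $\cO$. At $\varphi^0$ we have $t_F\le\frac1{32}$ on $\cP_1$, and $t_F\ge\frac1{32}$ on $\cP\setminus(\cP_0\cup\cP_1)$. Evaluating the cost $\Lambda$ of $\cE$ at $\varphi^0$ and using~\eqref{eq:slack} gives $\Lambda\le2\sigma+|\cP_1|/32$.

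\begin{lemma}\label{lem:faces}
Each of $\cP_0$ and $\cP_1$ has at most $16\Lambda$ faces without a dead gate. Consequently $\Lambda\le\frac{17}4\sigma$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, which gives $|\cP_1|\le16\Lambda+4\sigma$. By symmetry it suffices to bound the black faces in each set by $8\Lambda$.

Let $F\in\cP$ be black, without a dead gate, and in the atom $A$. Raising $\varphi(F)$ raises $t_F$ and leaves $\varphi^\circ$ unchanged. Hence
\begin{equation}\label{eq:raise}
\rho_\varphi(U\cup\{F\})=\rho_\varphi(U)-1
\end{equation}
whenever $\rho_\varphi(U)<\infty$, $F\notin U$, and $U$ contains $r(e)$ for every gate $e$ of $F$ with $x_\varphi(e)=1$. Taking $U=\emptyset$ shows that $F$ has an essential gate.

List the gates of $F$ as $e_1,\dots,e_q$, starting after the chord if there is one. For $i<q$, some vertex $w_i$ controls $e_i$ and $e_{i+1}$. Whenever one of these two gates is essential, we will choose a top $U_i$ of $w_i$. Let $U$ be the union of these tops. If $\rho(U)=1$, then~\eqref{eq:raise} forces
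\begin{equation}\label{eq:all}
U=A\setminus\{F\}.
\end{equation}
Along a run of essential gates, successive tops intersect, so their union has $\rho=1$ by Observation~\ref{obs:union}(i).

\emph{Case $F\in\cP_0$.} Here $F^\circ\in A$ and $\rho(A\setminus\{F\})=\infty$, so $\rho(U)\ne1$. In particular $F$ has a loose gate. Let $\gamma$ be any link entering $A$. We claim that $(\gamma,\delta)$ is blocked for some loose gate $\delta$ of $F$. Otherwise we can choose $U_i$ holding $\gamma$ whenever exactly one of $e_i,e_{i+1}$ is loose. The union of these tops has $\rho=1$ by Observation~\ref{obs:union}(ii), and it meets the union belonging to each run. Thus $\rho(U)=1$, a contradiction.

Each face under consideration in $A$ has its own link leaving $A$. As $\cE$ is a circulation, we can assign distinct entering members of $\cE$ to these faces. The claim and Lemma~\ref{lem:turns} give the bound.

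\emph{Case $F\in\cP_1$.} Let $\gamma$ be the link $t_F\ge0$. It enters $A$ at $F$, so no top of any $w_i$ holds it. If $F$ has a loose gate, then one that is next to an essential gate in the list forms a blocked turn with $\gamma$.

Otherwise we claim that $(\gamma,\delta)$ is blocked for every link $\delta$ leaving $A$. If not, choose all $U_i$ with $\rho_\delta(U_i)=1$. Then $\rho_\delta(U)=1$, and~\eqref{eq:all} holds. If $\delta$ is a facet,~\eqref{eq:raise} gives $\rho_\delta(A)=0$, which is false. If $\delta$ is of another kind, its endpoint in $A$ lies outside $U$ and so is $F$. Then $\delta$ is a loose gate of $F$, again a contradiction.

Each face under consideration has its own entering link, so we can assign distinct leaving members of $\cE$, serving the faces with loose gates first. Lemma~\ref{lem:turns} applies again.
\end{proof}

\subsection{Adjacent faces: proof of Lemma~\ref{lem:poor}}\label{sec:pairs}

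In this subsection loads and weights $t_F$ refer to $\varphi^0$. A poor pair $(F,W)$ is \emph{clean} if all gates of both faces have load $1$ and neither face lies in $\cP_0\cup\cP_1$. By~\eqref{eq:slack}, at most $64\sigma$ gates have load less than $1$. By Lemma~\ref{lem:faces},
\begin{equation}\label{eq:unclean}
\text{at most $128\sigma+32\Lambda$ poor pairs are not clean.}
\end{equation}
We will obtain a blocked turn or a dead gate from every clean pair.

\subsubsection{Following the circulation}

Decompose $\cE$ into simple cycles. If a loose gate $\delta$ leaves an atom, let $\delta^-$ be the member of $\cE$ entering that atom on the cycle of $\delta$. The map $\delta\mapsto\delta^-$ is injective.

Take an optimal cross-free multiset for the potential $32(\varphi^0)^\circ$, and add $32t_F$ copies of $\partial F$ for each $F\in\cP$. The resulting multiset $\cL$ is cross-free, and with weights $\frac1{32}$ it is a maximum packing. For $C\in\cL$ define $X_C\subset\Omega$ as follows. For an added copy of $\partial F$, it is $\Omega\setminus\{F\}$ if $F$ is black, and $\{F\}$ if $F$ is white. Otherwise it consists of the faces to the right of $C$ and their extra elements.

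Raising $\varphi^0$ by a small $\varepsilon$ on $X_C$ removes weight $\varepsilon$ from $C$. It is feasible and loses at most $\varepsilon$. Each of $\varphi^*$ and the points $\varphi_\gamma$, for facets $\gamma\in\cE$, is a convex combination of optima with positive weight on $\varphi^0$. Concavity gives $\rho(X_C)\le1$ and $\rho_\gamma(X_C)\le1$.

Every minimum cover meets $C$ exactly once, so $C$ has an essential gate. Hence $X_C$ splits exactly one atom $A(C)$. This atom contains the faces of all essential gates of $C$, and $\rho(X_C\cap A(C))=1$.

\begin{lemma}\label{lem:return}
Suppose that $C\in\cL$ is not an added copy of the boundary of a black face. Let $\delta$ be a loose gate leaving $A=A(C)$, with $r(\delta)$ to the right of $C$. Then $X_C\cap A$ holds $\delta^-$.
\end{lemma}

\begin{proof}
Every $\gamma\in\cE$ whose tail is not $A$ satisfies $\rho_\gamma(X_C)\le1$. We have seen this for facets. No gate leads from $X_C$ to its complement. A link $t_F\ge0$ does so only if $C$ is an added copy of $\partial F$, and then $F$ is white and the tail is $A$.

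Follow the cycle of $\delta$. The head of $\delta$ is contained in $X_C$. If the cycle used a link $\gamma$ from an atom $B\subseteq X_C$ to an atom disjoint from $X_C$, we would have $\rho_\gamma(X_C)\ge\rho_\gamma(B)+\rho(X_C\cap A)\ge2$. So the tail of $\delta^-$ is contained in $X_C$, and $\rho_{\delta^-}(X_C)\le1$ proves the lemma.
\end{proof}

\subsubsection{The matching graph of a clean pair}

Fix a clean pair $(F,W)$. Its chosen gate $e$ is essential, so $F$ and $W$ lie in one atom $A$. Both boundaries belong to $\cL$. In the tree of $\cL$, the path of $e$ has $32$ arcs. It begins with a copy of $\partial F$ and ends with a copy of $\partial W$. We denote these two members simply by $F$ and $W$.

Let $\cK$ consist of the members of $\cL$ whose level is congruent modulo $32$ to the level of $F$ or of $W$, and contract all other arcs of the tree. A gate of load $1$ lies on exactly two members of $\cK$. The old heights of the faces were $32\varphi^0$, up to a constant, so the new heights of the faces in $A$ all have the same parity. Let $z$ be the middle node of the path of $e$. No face of $A$ is mapped to $z$.

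Consider the cycles $C\in\cK$ incident with $z$ and having $A(C)=A$. Call $C$ \emph{black} if its tree arc enters $z$. Its \emph{disc} is then its open left side, and its \emph{region} is $R_C=A\setminus X_C$. Otherwise call $C$ \emph{white}, with its open right side as disc and with $R_C=A\cap X_C$. Since $G$ is not a cycle, an added facial boundary incident with $z$ has the colour of its face. The discs correspond to different branches at $z$. So they are pairwise disjoint, and so are the regions.

The path of an essential gate of such a cycle cannot end at $z$, and thus has $z$ in the middle. The essential gates are therefore the edges of a bipartite graph on the black and white cycles. Let $H$ be its component containing $F$ and $W$. Every minimum cover induces a perfect matching of $H$, and each edge of $H$ lies in such a matching. Note also that for every gate $\delta$ of $F$, the face $r(\delta)$ lies beyond an arc leaving $z$, hence to the right of every black cycle.

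Call $U\subseteq A\setminus\{F\}$ \emph{admissible} if $\rho(U)=1$ and $U$ meets the region of a white vertex of $H$. Let $[U]$ consist of the white vertices of $H$ whose regions meet $U$ and the black vertices whose regions are contained in $U$.

\begin{lemma}\label{lem:conn}
If $U$ is admissible, then $[U]$ and $V(H)\setminus[U]$ induce connected subgraphs of $H$.
\end{lemma}

\begin{proof}
Remove from $U$ the black regions of $H$ that it does not contain, and then add the white regions that it meets. By Observation~\ref{obs:union}(i), the resulting set $U^*$ has $\rho(U^*)=1$. As raising $U^*$ is feasible, every edge between $[U]$ and its complement has its white end in $[U]$.

For a minimum cover $M$ and feasible $\varphi$, we have $\val(\varphi)\le\sum_{e'\in M}x_\varphi(e')$, with equality at $\varphi^*$. Taking $\varphi=\varphi^*+\varepsilon\one_{U^*}$ shows that $M$ has at most one edge in this cut. Each component of either side is incident with a cut edge, and that edge is in a perfect matching. So the component has unequal colour classes, and every perfect matching has a cut edge incident with it. Each side therefore has only one component.
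\end{proof}

\begin{lemma}\label{lem:jordan}
Let $e_1,e_2$ be the gates of $F$ at a vertex $v$, with $e_1$ essential, and let $C$ be the white cycle through $e_1$. Suppose that the other gate $e_3$ of $C$ at $v$ is essential and differs from $e_2$. Let $K$ be the black cycle through $e_3$. Let $P$ be the open path along $\partial F$ that starts at $v$ along $e_2$ and ends at the midpoint of the first essential gate. If $U$ is admissible, $C\in[U]$ and $K\notin[U]$, then no cycle of $[U]$ meets $P$.
\end{lemma}

\begin{proof}
We have $K\ne F$. By Lemma~\ref{lem:conn}, some path of $H$ joins $F$ to $K$ outside $[U]$. Draw it through the discs and the midpoints of its gates, and close it through $v$ into a simple closed curve $J$. Around $v$, the disc of $C$ lies between those of $F$ and $K$. Thus $e_1$ and $e_2$ leave $v$ on opposite sides of $J$. The closed discs of $[U]$ meet $J$ at most in $v$. Since $[U]$ is connected, they all lie on the side of $e_1$. The path $P$ avoids $J$ and lies on the other side.
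\end{proof}

\subsubsection{Finding a blocked turn}

Let $Q$ be the maximal common path of $\partial F$ and $\partial W$ in $\widehat G$ containing $e$. It has two distinct ends, because $G$ is not a cycle. Suppose that an end is the node of a bundle. The two boundaries use different arcs of this bundle, and one of these arcs is not a chord. That arc is alone in its other bundle, so it has load $1$. The other arc has load at least $\frac1{32}$, which overloads the common gate. Hence both ends of $Q$ are vertices.

At an end $v$, the last gate of $Q$ is essential. Let $e_F$ and $e_W$ be the other gates of $F$ and $W$ at $v$. They are not both essential: otherwise a top of $v$ would meet the region of the white cycle through $e_F$, contrary to Lemma~\ref{lem:jordan}. If both are loose, then $(e_W,e_F)$ is a blocked turn.

We may thus suppose that exactly one of them is loose at each end. If $e_W$ is essential, a top of $v$ excludes both $F$ and $\ell(e_W)$. By Lemma~\ref{lem:conn}, $F$ then has a neighbour other than $W$ in $H$, and so has an essential gate outside $Q$. The symmetric statement also holds. From each end, walk away from $Q$ along the face carrying the loose gate, up to the first essential gate. The pair has at most one chord, so one of these two walks has no chord.

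By symmetry, assume that this walk starts at $v$ along $e_F$. Let $e'$ be the essential gate it reaches, and $d$ the loose gate preceding $e'$ (possibly $d=e_F$). Let $C$ be the white cycle through $e'$, and $K$ the black cycle through $e_W$. Lemma~\ref{lem:jordan} gives:
\begin{equation}\label{eq:forbid}
\text{no admissible $U$ with $W\in U$ and $R_K\not\subseteq U$ meets $R_C$.}
\end{equation}
It follows that
\begin{equation}\label{eq:block}
\text{if $R_C$ holds a link $\gamma$, then $(\gamma,e_F)$ is blocked.}
\end{equation}
Indeed, if a top $U$ of $v$ held $\gamma$, then $U\cup R_C$ would be admissible by Observation~\ref{obs:union}(ii). It contains $W$ and omits $\ell(e_W)\in R_K$, contrary to~\eqref{eq:forbid}.

If $d$ lies on $C$, then $R_C$ holds $d^-$ by Lemma~\ref{lem:return}, and $(d^-,e_F)$ is blocked. So suppose that it does not. Two gates of load $1$ joined by an arc that is not a chord lie on the same two members of $\cK$. Hence $d$ and $e'$ are gates at one vertex $v'$, and $v'\ne v$ since $e'$ is outside $Q$. Turn around $v'$ from $e'$, through the disc of $C$, up to and including the other gate $e''$ of $C$ at $v'$.

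\paragraph{Case 1: we meet a gate that is not essential.}
Let $h$ be the first one. The face preceding $h$ belongs to $R_C$. If $h$ is dead, charge the pair to $h$. If $h$ is a link entering $A$, then $R_C$ holds it, and $(h,e_F)$ is blocked by~\eqref{eq:block}. If $h$ leaves $A$, the preceding face is $\ell(h)$. Then $h\ne e''$, so $r(h)$ lies in the disc of $C$. By Lemma~\ref{lem:return} and~\eqref{eq:block}, $(h^-,e_F)$ is blocked.

Around $v'$, the gates $d$ and $h$ are consecutive among those that are not essential. A given $h$ thus arises from at most two gates $d$, hence from at most two pairs.

\paragraph{Case 2: all these gates are essential.}
Put $\gamma=e_F^-$. We claim that $(\gamma,e_F)$ or $(\gamma,d)$ is blocked. Otherwise there are tops $U$ of $v$ and $U'$ of $v'$ that hold $\gamma$. We have $K\notin[U]$. Apply Lemma~\ref{lem:jordan} at $v'$, with $(e_1,e_2,e_3)=(e',d,e'')$. Its path $P$ contains $v$, which lies on $K$. Hence $K\notin[U']$ as well.

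We may assume that $U$ and $U'$ avoid $R_K$. This is automatic if $R_K$ is a single element. Otherwise $A\setminus R_K$ holds $\gamma$ by Lemma~\ref{lem:return}, and we intersect both sets with it using Observation~\ref{obs:union}(ii). The same observation now shows that $U\cup U'$ is admissible. It contains $W$ and $r(e')\in R_C$, and it avoids $R_K$. This contradicts~\eqref{eq:forbid}.

\begin{proof}[Proof of Lemma~\ref{lem:poor}]
Consider the clean pairs treated above without applying symmetry. At most $4\sigma$ of them were charged to dead gates. Each other pair gave a blocked turn whose leaving link is a gate of its black face, so these leaving links are distinct. A member of $\cE$ occurs as the entering link at most six times: once as $e_W$, once as $d^-$ or $e_F^-$, twice as $h$, and twice as $h^-$. By Lemma~\ref{lem:turns}, there are at most $48\Lambda$ such pairs.

The symmetric pairs obey the same bounds. With~\eqref{eq:unclean} and Lemma~\ref{lem:faces}, the number of poor pairs is at most
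\[
128\sigma+32\Lambda+2(4\sigma+48\Lambda)=136\sigma+128\Lambda\le680\sigma.\qedhere
\]
\end{proof}

\section{Lower bounds: ladders}

In the coatings of~\cite{DPV}, each shared vertex is bypassed by two arcs of its own. We use similar bypasses, but arrange the shared vertices in a ladder, where about one arc per vertex suffices.

\subsection{The basic block}

Let $g\ge6$ and $p=\lfloor(g-3)/2\rfloor$. The digraph $B$ has a \emph{core} formed by the directed paths $x_p\dots x_0$ and $y_0\dots y_p$ and the arcs $x_iy_i$ for $0\le i\le p$. Add the following disjoint directed paths. Arcs to a path end at its first vertex, and arcs from a path start at its last vertex.
\begin{itemize}
\item For $1\le i\le p$, a path $P_i$ on $g-2$ vertices, with arcs from $y_{i-1},y_i$ and to $x_{i-1},x_i$.
\item A path $P_x$ on $g-p-1$ vertices, with arcs from $x_0$ and to $x_p$.
\item A path $P_y$ on $g-p-2$ vertices, with arcs from $y_p$ and to $x_0$.
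\end{itemize}
Finally add an arc from $P_x$ to $P_y$ and an arc from $P_y$ to $P_x$.

\begin{proposition}\label{prop:block}
The digraph $B$ is planar, has digirth $g$ and order $g(p+2)-2p-1$, and satisfies $\fv(B)\ge p+2$.
\end{proposition}

\begin{proof}
The order is a direct count. Draw the core as a ladder with the $x_i$ on the left and the rung $x_0y_0$ at the bottom. Put $P_i$ in the $i$th square and $P_x$ on the left. Draw $P_y$ down the right side and under the bottom rung. The last two arcs go above and below the ladder.

The core is acyclic, so every directed cycle contains an added path in full. Any two added paths have at least $g$ vertices in total. A cycle using only $P_i$, only $P_x$ or only $P_y$ needs at least $2$, $p+1$ or $p+2$ core vertices respectively, and these numbers are attained. So the digirth is $g$.

A feedback vertex set avoiding the core meets each of the $p+2$ added paths. On the other hand, $B-\{x_i,y_i\}$ has $p+1$ disjoint directed cycles: $P_xP_y$, the cycles $P_jx_{j-1}y_{j-1}$ for $j\le i$, and the cycles $P_jx_jy_j$ for $j>i$. A feedback vertex set meeting the core thus also has at least $p+2$ vertices.
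\end{proof}

\subsection{Nesting the blocks: proof of Theorem~\ref{thm:lower}}

Let $G_1=B$. Given $G_j$, let $t,u,v,s$ be the first four vertices of $P_x$ in its newest block; they exist as $g\ge6$. Take a new copy of $B$ and replace $P_1$ by $N=G_j-\{u,v\}$, with $s$ as first vertex and $t$ as last vertex. Call the result $G_{j+1}$.

This digraph is planar, since $s$ and $t$ lie on a common face of $N$. Every directed $s$--$t$ path of $N$ has at least $g-2$ vertices, since $u$ and $v$ close it into a cycle of $G_j$. Hence $G_{j+1}$ has digirth $g$.

Split a feedback vertex set of $G_{j+1}$ into its part $S_1$ in $N$ and its remaining part $S_2$. If $S_1$ meets all directed $s$--$t$ paths of $N$, then it is a feedback vertex set of $G_j$, while $S_2$ together with one vertex of $P_1$ is one of $B$. Otherwise $S_2$ is a feedback vertex set of $B$, while $S_1\cup\{u\}$ is one of $G_j$. By Proposition~\ref{prop:block},
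\[
\fv(G_{j+1})\ge\fv(G_j)+p+1,\qquad|V(G_{j+1})|=|V(G_j)|+(g-2)(p+1)+1.
\]
Letting $j\to\infty$ gives $1/\tau_g\le g-2+\frac1{p+1}$, as required.\qed

\section{Conclusion}

We have shown that $1/\tau_g=g-2+\frac2g+O(g^{-2})$. The constants $4100$ and $13000$ were not optimized, and for small $g$ the gain over $\frac1{g-2}$ is numerically tiny.

The exact value of $\tau_g$ remains open. Our upper bound counts two chords for almost every pair of faces, and the ladders have exactly two. It does not use the fact that a ladder must be closed after about $g/2$ rungs. We expect the cost of closing it to be unavoidable.

\begin{conjecture}
For every sufficiently large odd $g$, we have $\tau_g=\frac{g-1}{g^2-3g+4}$.
\end{conjecture}

\end{document}
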